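\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{Osc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Fractal Dimension of the Nonlinear Schr\"odinger Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berry predicted that a wave starting from the uniform state in a $d$-dimensional box has a density whose graph has dimension $d+\frac12$ in space and $\frac74$ in time. We prove both predictions for nonlinear Schr\"odinger equations with any odd power, for any $d\geq2$, in every box that tiles space by reflections. More generally we treat data that are piecewise constant on polytopes of a flat torus, although such data are usually supercritical in the Sobolev scale. For the cubic equation on the square two-dimensional torus we also find the spatial dimension when the discontinuity is curved, and in the defocusing case our results there are global in time.
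\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How rough is a nonlinear wave that starts from a discontinuous profile? We study this question for the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases} i\partial_tu+\Delta u=\cN(u),\\ u(x,0)=f(x),\end{cases}
\qquad x\in\T^d:=\R^d/\Gamma ,
\end{equation}
where $\Gamma$ is any lattice, $\cN(z)=\kappa|z|^{p-1}z$, $\kappa\in\R$, and $p\geq3$ is odd. Throughout, $\Phi(z)$ is any one of $\Re z$, $\Im z$, $|z|^2$, and $\dim G$ is the upper box dimension of the graph of $G$. If $f$ is piecewise constant, what are $\dim\Phi(u(\cdot,t))$ and $\dim\Phi(u(x,\cdot))$?

For the linear equation in a box, Berry \cite{Be} argued that the answers for the density $|u|^2$ are $d+\frac12$ for almost every $t$ and $\frac74$ for almost every $x$. On the circle, the value $\frac32$ was proved by Rodnianski \cite{Ro} for the real and imaginary parts. For the density it is due to Chousionis--Erdo\u{g}an--Tzirakis \cite{CET} when the jumps are at rational points, and to Ataei \cite{At} in general. Bounds along other space-time lines are in Erdo\u{g}an--Shakan \cite{ES}.

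This fractal Talbot effect is conjectured to persist in higher dimensions and under nonlinear perturbations; see the introductions of \cite{ES,EHM}. Erdo\u{g}an--Tzirakis \cite{ET} obtained the spatial dimension for the cubic NLS on the circle. For $d\geq2$ the closest work is that of Erdo\u{g}an--Huynh--McConnell \cite{EHM}. They give dimension bounds for the linear flow on tori, including the evolution of polygons and polytopes, and an upper bound for zonal solutions of the cubic NLS on spheres. To our knowledge the nonlinear problem on $\T^d$ has been open for every $d\geq2$.

There are two obstacles. First, the nonlinear results just quoted rest on a smoothing effect for the Duhamel term. On $\T^2$ such an effect is available for random data \cite{CLS,ST}, but we know of no deterministic counterpart: the frequencies $(n,0),(0,0),(0,1),(n,1)$ are resonant for every $n$. Second, a function with a jump is not in $H^{\frac12}$. When $\frac d2-\frac2{p-1}\geq\frac12$, as for the cubic equation with $d\geq3$, the Sobolev theory does not even provide a solution.

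From now on $d\geq2$. We call $f$ \emph{polytopal} if it is the periodization of a finite linear combination of indicators of convex polytopes. A point $x_0$ is a \emph{jump point} with unit normal $\omega$ if $f=a+a'1_{\{\omega\cdot(x-x_0)>0\}}$ near $x_0$, with $a'\neq0$. Let $\cL(f)\subset\T^d$ be the union of the corresponding lines $x_0+\R\omega$. This set is open, and nonempty unless $f$ is constant.

\begin{theorem}\label{T1}
Let $f$ be polytopal and nonconstant. Then \eqref{NLS} has a solution $u$ on an interval $[0,T^*)$, unique in $C_tL^2_x\cap L^{p-1}_{t,loc}L^\infty_x$, with the following properties.
\begin{enumerate}
\item For a.e. $t\in(0,T^*)$ the function $u(\cdot,t)$ is continuous and
\[ \dim\Phi(u(\cdot,t))=d+\tfrac12 . \]
\item Let $0<T<T^*$. For a.e. $x\in\T^d$ the function $u(x,\cdot)$ is continuous on $[0,T]$, and on this interval $\dim\Phi(u(x,\cdot))\leq\frac74$. Moreover
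\[ \dim\Phi(u(x,\cdot))=\tfrac74\qquad\text{for a.e. }x\in\cL(f). \]
\end{enumerate}
\end{theorem}

\begin{remark}
The time $T^*$ is the full lifespan of $u$ in the space $\cB^{s_0}$ of Section \ref{S2}. It is infinite if $\kappa=0$; see also Theorem \ref{T3}.
\end{remark}

\begin{remark}
Part (2) gives $u(x,t)\to f(x)$ a.e. as $t\to0$. The convergence theorem of Compaan--Luc\`a--Staffilani \cite{CLS} needs $f\in H^s$ with $s>\frac d{d+2}\geq\frac12$, and this threshold is sharp for the linear flow \cite{CGZ,GT}. So the continuity in (2) does not follow from Sobolev regularity.
\end{remark}

Berry's own setting is a box with Dirichlet conditions. We say that a convex polytope is a \emph{reflection box} if it is a fundamental domain of the group generated by the reflections in its facets. Examples are rectangular boxes with arbitrary sides, the equilateral triangle, and all alcoves of affine Weyl groups.

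\begin{theorem}\label{T2}
In a reflection box $\Omega\subset\R^d$, the NLS with Dirichlet conditions and a nonzero constant datum has a solution $u$ on an interval $[0,T^*)$ such that
\[ \dim|u(\cdot,t)|^2=d+\tfrac12\ \text{ for a.e. }t\in(0,T^*),\qquad
\dim|u(x,\cdot)|^2=\tfrac74\ \text{ for a.e. }x\in\Omega . \]
The second graph is taken over any $[0,T]$ with $0<T<T^*$. The same holds for $\Re u$ and $\Im u$.
\end{theorem}

The last part of the paper concerns the cubic equation on $\T^2=\R^2/(2\pi\Z)^2$. This is locally well posed in $H^s$ for all $s>0$ by Bourgain \cite{Bo}, and globally so when $\kappa\geq0$ by Herr--Kwak \cite{HK}. An \emph{aperture} is an open set $\Omega\subset\T^2$ bounded by a finite nonempty family of disjoint piecewise $C^2$ Jordan curves, and lying on one side of each. A disc is an example.

\begin{theorem}\label{T3}
Let $d=2$, $p=3$, $\Gamma=(2\pi\Z)^2$. Suppose that the $H^{\frac14}$ solution $u$ of \eqref{NLS} exists on $[0,T]$; when $\kappa\geq0$ this holds for every $T$.
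\begin{enumerate}
\item If $f$ is as in Theorem \ref{T1}, then $T^*>T$.
\item If $f=a1_\Omega$, with $a\neq0$ and $\Omega$ an aperture, then for a.e. $t\in[0,T]$ the function $u(\cdot,t)$ is continuous and $\dim\Phi(u(\cdot,t))=\frac52$.
\end{enumerate}
\end{theorem}

\begin{remark}
We make no claim about other boxes, about Hausdorff dimension, or about the time dimension for curved apertures. The result of \cite{HK} is used only to allow arbitrary $T$ in Theorem \ref{T3}.
\end{remark}

Our upper bounds follow the scheme that \cite{CLS} uses for pointwise convergence. A supremum of a free wave is controlled by a Strichartz norm, as in Moyua--Vega \cite{MV}. The bound is then transferred to the whole space in which the nonlinear solution is constructed. No smoothing is needed. We apply this scheme to the local oscillations that determine the box dimension. To get past the Sobolev thresholds, we weigh a piece of the solution by the \emph{volume} of a convex set containing its frequencies, rather than by the diameter. For boxes parallel to the axes this is the idea behind spaces of dominating mixed smoothness.

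For the lower bounds we study normalized increments of $u$. They solve a linear equation, and for polytopal data their frequencies stay close to finitely many lines. Their mass therefore has an integrable limit density, which we can locate. Such limits are familiar from semiclassical analysis on tori \cite{AM}. The use of $L^4$ estimates for lower bounds is taken from \cite{ES}, and the density is linearized as in \cite{At}. For curved apertures we also need a small gain in $L^1_tL^\infty_x$, which the nonlinear flow inherits through Galilean invariance.

\subsection{Notations and terminology}
Functions on $\T^d$ are expanded in $e^{in\cdot x}$, with $n$ in the dual lattice $\Lambda$. The \emph{spectrum} is the support of the spatial Fourier coefficients. We write $P_N$ for smooth dyadic projections, $B$ for the closed unit ball, and $\lb\cdot\rb=(1+|\cdot|^2)^{1/2}$. Implicit constants may depend on $\Gamma,p,\kappa$, on small exponents such as $\eps$, and, once it has been fixed, on the solution and its time interval. Equations are understood in Duhamel form.

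\section{Preliminaries}\label{S2}

For a function $G$ on a torus or a compact interval, of dimension $m$, set
\[ \osc_hG=\int\sup_{|y-x|\leq h}|G(y)-G(x)|\,dx . \]
If $G$ is real and continuous, counting cubes column by column (see \cite[Proposition 11.1]{Fa}) gives
\begin{equation}\label{dim}
\dim G=\max\Big(m,\ m+1-\liminf_{h\to0}\frac{\log\osc_hG}{\log h}\Big),
\end{equation}
and $h$ may be restricted to dyadic values. If $g$ has spectrum in $RB$, then Taylor expansion and Bernstein's inequality give
\begin{equation}\label{local}
\Big\|\sup_{|y|\leq1/R}|g(\cdot+y)|\Big\|_q\lesssim\|g\|_q,\qquad
\osc_hg\lesssim hR\|g\|_2\quad\text{if }hR\leq1 .
\end{equation}
By modulation, the first bound holds for spectrum in any ball of radius $O(R)$.

A \emph{body} is a compact convex set $Z=-Z$ containing $B$. Each translate of $Z$ contains $O(|Z|)$ lattice points, where $|Z|$ is the volume. The next lemma uses the counting method of \cite{Bo} and a volume inequality of Rogers--Shephard type. Put
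\[ s_0=\frac12-\frac1{2d(p-1)} . \]

\begin{lemma}\label{multi}
Let $k\geq2$, let $g_j$ have spectrum in a body $Z_j$, and let $J=|Z_1|\cdots|Z_k|/|Z_1+\dots+Z_k|$. Then $J\gtrsim1$ and
\begin{equation}\label{multi1}
\Big\|\prod_{j=1}^ke^{it\Delta}g_j\Big\|_{L^2(\T^d\times[0,1])}\lesssim J^{\frac12-\frac1{2d(k-1)}}\prod_{j=1}^k\|g_j\|_2 .
\end{equation}
If $g$ has spectrum in a body $Z$, then
\begin{equation}\label{multi2}
\|e^{it\Delta}g\|_{L^{2(p-1)}([0,1];L^\infty)}\lesssim|Z|^{s_0}\|g\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\{\xi\in(\R^d)^k:\sum\xi_j=0\}$, which has dimension $D=d(k-1)$. The set $K=H\cap\prod Z_j$ is a body in $H$. Over each point of $\frac12\sum Z_j$, the fibre of the sum map on $\prod Z_j$ contains a translate of $\frac12K$. By Fubini's theorem $J\gtrsim|K|\gtrsim1$.

We use Plancherel in $x$, the inequality
$\int_0^1|\sum c_je^{i\tau_jt}|^2dt\lesssim\sum_{\tau\in\Z}(\sum_{|\tau_j-\tau|\leq1}|c_j|)^2$,
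and Cauchy--Schwarz. They bound the left side of \eqref{multi1} by $\sup_{n,\tau}(\#S)^{1/2}\prod\|g_j\|_2$, where
\[ S=\Big\{\xi\in\Lambda^k\cap\prod Z_j:\ \sum\xi_j=n,\ \big||\xi|^2-\tau\big|\leq1\Big\}. \]
The set $S$ lies in a translate of $2K$. Minkowski's theorem gives a nonzero $v\in\Lambda^k\cap C|K|^{-1/D}K$. The sets $S+lv$, for integers $0\leq l\leq|K|^{1/D}$, lie in one translate of $C'K$, so their union has $O(|K|)$ points. A point $y$ belongs to $O(1)$ of them, because $l\mapsto|y-lv|^2$ is a quadratic with leading coefficient $\gtrsim1$. Hence $\#S\lesssim|K|^{1-1/D}$, which proves \eqref{multi1}.

For \eqref{multi2}, take $k=p-1$ and use $\|(e^{it\Delta}g)^k\|_\infty\lesssim|Z|^{1/2}\|(e^{it\Delta}g)^k\|_2$.
\end{proof}

On a time interval $[0,\delta]$ let
\[ \|F\|_X=\|F(\cdot,0)\|_2+\|(i\partial_t+\Delta)F\|_{L^1_tL^2_x}. \]
Duhamel's formula reads
\begin{equation}\label{transfer}
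F(\cdot,t)=e^{it\Delta}F(\cdot,0)+\int_0^\delta1_{\{t>t'\}}e^{it\Delta}g_{t'}\,dt',\qquad\int_0^\delta\|g_{t'}\|_2\,dt'\leq\|F\|_X,
\end{equation}
and the spectrum of $g_{t'}$ is contained in that of $F$. So linear and multilinear estimates for free waves in mixed Lebesgue norms extend to $X$. This is an elementary form of the transference principle \cite[Lemma 2.1]{CLS}.

A \emph{piece} is a pair $(F,Z)$, where $F$ lies in a given Banach space and has spectrum in the body $Z$. A \emph{cost} is a function $c(F,Z)\gtrsim\|F\|$ that is absolutely homogeneous in $F$. It defines a Banach space, with norm
\[ \|F\|_c=\inf\Big\{\sum_jc(F_j,Z_j):\ F=\sum_jF_j\Big\}. \]
We write $\cB^s$ and $\cX^s$ for the spaces with costs $|Z|^s\|F\|_2$ and $|Z|^s\|F\|_X$. The following device will make existence times independent of the regularity.

\begin{lemma}\label{param}
Let $c_\lambda$, $0\leq\lambda\leq1$, be costs on $L^2$, nondecreasing in $\lambda$. Assume that for each $R\geq1$:
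\begin{itemize}
\item $c_0$ does not increase when $(g,Z)$ is replaced by its sharp Fourier projection to the body $Z\cap RB$;
\item $c_\lambda\leq Cc_0$ on pieces with $Z\subset RB$, once $\lambda$ is small depending on $R$.
\end{itemize}
If $\|g\|_{c_1}<\infty$, then $\limsup_{\lambda\to0}\|g\|_{c_\lambda}\leq C\|g\|_{c_0}$.
\end{lemma}

\begin{proof}
Up to an error that is arbitrarily small for $c_1$, and hence for every $c_\lambda$, the function $g$ has spectrum in some $RB$. Take a nearly optimal $c_0$-decomposition of this approximation and project it to $RB$.
\end{proof}

\section{Results for Polytopal Data}

\subsection{The Linear Schr\"odinger Equation on $\T^d$}

We first prove oscillation estimates for free waves and transfer them to $X$. What matters is that the power of $|Z|$ is smaller than $\frac12$.

\begin{proposition}\label{oscprop}
For $0<\eps<\frac1{12}$ there is $s<\frac12$ with the following property. If $F$ has spectrum in a body $Z$ and $0<h,\delta\leq1$, then
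\begin{gather}
\int_0^\delta\osc_hF(\cdot,t)\,dt\lesssim h^{\frac12-\eps}|Z|^s\|F\|_X,\label{oscx}\\
\int_{\T^d}\Big(\sup_{0\leq t\leq\delta}|F(x,t)|+h^{-\frac14+\eps}\osc_hF(x,\cdot)\Big)dx\lesssim|Z|^s\|F\|_X.\label{osct}
\end{gather}
\end{proposition}

\begin{proof}
By John's theorem we may assume that $Z$ is a rectangular box with half-sides $N=N_1\geq\dots\geq N_d\geq1$. Thus $N\lesssim|Z|\lesssim N^d$. Let $g$ have spectrum in $Z$.

If $hN\geq1$, then $Z$ is covered by $O(\prod(1+hN_j))=O(h|Z|)$ disjoint cubes of side $1/h$. By \eqref{local} and Cauchy--Schwarz,
\[ \osc_hg\lesssim(h|Z|)^{1/2}\|g\|_2 . \]
The second part of \eqref{local} gives the same bound if $hN<1$. By \eqref{multi2}, the left side of \eqref{oscx} is also $O(|Z|^{s_0}\|F\|_X)$. The geometric mean of these bounds, with weights $1-2\eps$ and $2\eps$, is \eqref{oscx}.

For \eqref{osct} we use the discrete restriction theorem of Bourgain--Demeter \cite[Theorem 2.2]{BD}. For $1$-separated real numbers $\xi\in[-N,N]$ it gives
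\[ \Big(\frac1N\int_0^N\!\!\int_0^1\Big|\sum_\xi a_\xi e^{i(\xi y-\xi^2t)}\Big|^6dt\,dy\Big)^{1/6}\lesssim N^\eps\|a\|_{\ell^2}. \]
Let $e$ be the long direction of $Z$ and $n'=n-(n\cdot e)e$. Suppose first that $|n'-\eta|\leq1$ on the spectrum of $g$, for some $\eta\perp e$. Write
\[ |n|^2=(n\cdot e)^2+|n'-\eta|^2+2n\cdot\eta-|\eta|^2 . \]
In $e^{it\Delta}g$, the last two terms produce a translation and a phase. We remove the second term by expanding $e^{-it|n'-\eta|^2}$ in powers of $t$. The numbers $n\cdot e$ fall into $O(1)$ families that are $1$-separated. Applying the theorem on each line $x+ye$ and averaging in $x$, we get $\|e^{it\Delta}g\|_{L^6(\T^d\times[0,1])}\lesssim N^\eps\|g\|_2$. Since $O(|Z|/N)$ such tubes cover $Z$, for general $g$ with $\|g\|_2=1$ the wave $v=e^{it\Delta}g$ satisfies
\[ \|v\|_{L^6}+N^{-2}\|\partial_tv\|_{L^6}\lesssim A:=N^{\eps-\frac12}|Z|^{\frac12}. \]

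We now argue as in \cite[Proposition 3.1]{CLS}. For an interval $I$,
\[ \sup_I|v|^6\leq|I|^{-1}\int_I|v|^6dt+6\int_I|v|^5|\partial_tv|\,dt . \]
Taking $I=[0,1]$ gives $\int\sup_t|v|\,dx\lesssim N^{1/3}A\leq N^{-\eps}|Z|^{1/2}$. Taking $I=[t-h,t+h]\cap[0,1]$ and integrating gives $\int\osc_hv(x,\cdot)dx\lesssim(1+hN^2)^{1/6}A$. The fundamental theorem of calculus bounds the same quantity by $ChN^2A$. Therefore
\[ \int\osc_hv(x,\cdot)\,dx\lesssim(hN^2)^{\frac14-\eps}A=h^{\frac14-\eps}N^{-\eps}|Z|^{\frac12}. \]
Since $N^{-\eps}\lesssim|Z|^{-\eps/d}$, this proves \eqref{osct} for free waves. A cutoff $1_{\{t>t'\}}$ increases $\osc_hv(x,\cdot)$ by at most $2h\sup_t|v|$, so \eqref{transfer} gives the general case.
\end{proof}

\begin{lemma}\label{data}
A polytopal $f$ belongs to $\cB^s$ for all $s<\frac12$. There is a finite union $L$ of lines through the origin such that, for $N\geq1$ and $R\geq0$,
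\begin{equation}\label{lines}
\sum_{|n|\sim N,\ \dist(n,L)\geq R}|\widehat f(n)|^2\lesssim N^{-1}(1+R)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We recall a classical computation. For a face $Q$ of a polytope, let $I_Q(n)=\int_Qe^{-in\cdot x}$, and let $\pi_Q$ be the orthogonal projection onto the directions of $Q$. If $|\pi_Qn|\geq1$, the divergence theorem gives $|I_Q|\lesssim\lb\pi_Qn\rb^{-1}\sum|I_{Q'}|$, summed over the facets $Q'$ of $Q$. Otherwise we use $|I_Q|\lesssim1$. By induction,
\[ |\widehat f(n)|\lesssim\sum\lb n\rb^{-1}\prod_{j<d}\lb n\cdot e_j\rb^{-1}, \]
with one orthonormal frame $(e_j)$ for each flag of faces. This implies \eqref{lines}, with $L$ the union of the lines $\R e_d$.

Assign each $n$ to a frame giving the largest term, and split dyadically according to $\lb n\cdot e_j\rb\sim N_j$. Each resulting piece has spectrum in a box of volume $\sim\prod N_j$ and has $L^2$ norm $O(\prod N_j^{-1/2})$. The costs are summable if $s<\frac12$.
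\end{proof}

We also need a variant of Zygmund's $L^4$ estimate, without any loss.

\begin{lemma}\label{tube}
If the spectrum of $g$ lies within distance $R$ of a line $\R\omega$, then $\|e^{it\Delta}g\|_{L^4(\T^d\times[0,1])}\leq C_R\|g\|_2$.
\end{lemma}

\begin{proof}
As in Lemma \ref{multi}, we count pairs with $n_1+n_2=n$ and $|n_1|^2+|n_2|^2=\tau+O(1)$. The vector $m=n_1-n_2$ is within $2R$ of the line, and $|m|^2=2\tau-|n|^2+O(1)$. So $(m\cdot\omega)^2$ lies in an interval of length $O_R(1)$, which leaves $O_R(1)$ choices of $m$.
\end{proof}

\subsection{The NLS Equation on $\T^d$ (Theorem \ref{T1})}

Write $\cD(F_1,\dots,F_p)=\int_0^te^{i(t-t')\Delta}(F_1\overline{F_2}F_3\cdots F_p)\,dt'$.

\begin{proposition}\label{lwp}
If $g\in\cB^{s_0}$, then \eqref{NLS} with datum $g$ has a solution $u\in\cX^{s_0}$ on $[0,\delta]$, where $\delta$ depends only on an upper bound for $\|g\|_{\cB^{s_0}}$. If also $g\in\cB^s$ with $s_0<s<\frac12$, then $u\in\cX^s$ on the same interval.
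\end{proposition}

\begin{proof}
Let $s_0\leq s<\frac12$ and $m_\lambda(Z)=|Z|^{s_0}|B+\lambda Z|^{s-s_0}$. If $F_j$ has spectrum in $Z_j$, then $\cD(F_1,\dots,F_p)$ has spectrum in $Z=\sum Z_j$. Conjugations do not change the modulus of a product, so \eqref{multi1} and \eqref{transfer} give
\[ |Z|^{s_0}\|\cD(F_1,\dots,F_p)\|_X\lesssim\delta^{1/2}\prod|Z_j|^{s_0}\|F_j\|_X . \]
The inequality $J\gtrsim1$, applied to the bodies $B+\lambda Z_j$, gives $|B+\lambda Z|\lesssim\prod|B+\lambda Z_j|$. Hence $\cD$ has norm $O(\delta^{1/2})$ on the space with cost $m_\lambda(Z)\|F\|_X$, uniformly in $\lambda$ and $s$.

The contraction principle now gives a solution in that space when $\delta^{1/2}\|g\|_{c_\lambda}^{p-1}$ is small, where $c_\lambda(g,Z)=m_\lambda(Z)\|g\|_2$. By Lemma \ref{param} we can choose $\lambda>0$ with $\|g\|_{c_\lambda}\lesssim\|g\|_{\cB^{s_0}}$. For fixed $\lambda>0$ we have $m_\lambda(Z)\sim|Z|^s$, so the solution lies in $\cX^s$.

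By \eqref{multi2}, $\cX^{s_0}\subset C_tL^2_x\cap L^{2(p-1)}_tC_x$. Solutions in $C_tL^2_x\cap L^{p-1}_tL^\infty_x$ are unique, by Gronwall's inequality in $L^2$. Thus $u$ does not depend on $s$.
\end{proof}

Iterating, we obtain a solution on a maximal interval $[0,T^*)$, and $\|u(\cdot,t)\|_{\cB^{s_0}}$ is unbounded if $T^*<\infty$. If $f$ is polytopal and $T<T^*$, then $[0,T]$ is covered by finitely many intervals on which $u\in\cX^s$ for all $s<\frac12$.

For the lower bounds, fix $0<T_1<T$. On $\T^d\times[0,T_1]$ set
\[ w_h=h^{-1/2}(u^h-u), \]
where the shift $u^h$ is one of the following.
\begin{itemize}
\item[(S)] $u^h(x,t)=u(x+h\omega,t)$, for a unit vector $\omega$ with $\omega\cdot\nabla f\neq0$. Here we only assume that $u\in C_tL^2_x\cap L^{p-1}_tC_x$, and that $f$ has bounded variation and takes finitely many values.
\item[(T)] $u^h(x,t)=u(x,t+h^2)$. Here $f$ is polytopal.
\end{itemize}
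Let $\alpha=2\partial_z\Phi(u)$, which equals $1$, $-i$ or $2\bar u$. Then
\begin{gather}
D_h:=h^{-1/2}\big(\Phi(u^h)-\Phi(u)\big)=\Re(\alpha w_h)+O(h^{1/2}|w_h|^2),\label{Dh}\\
2\big(\Re(\alpha w_h)\big)^2=|\alpha|^2|w_h|^2+\Re(\alpha^2w_h^2).\label{square}
\end{gather}

\begin{lemma}\label{incr}
In both cases $\|w_h\|_X\lesssim1$, and
\begin{equation}\label{lin}
(i\partial_t+\Delta)w_h=Vw_h+W\overline{w_h}+r_h,
\end{equation}
where $V,W\in L^1_tC_x$ and $r_h\to0$ in $L^1_tL^2_x$ as $h\to0$. If $z_h$ is bounded in $X$ and $\phi\in L^1_tC_x$, then
\begin{equation}\label{nonres}
\iint\phi\,w_hz_h\,dx\,dt\to0 .
\end{equation}
In case (S) the bound in $X$ is uniform in $\omega$ and $h>0$, and $\|w_h(\cdot,t)\|_2\gtrsim1$ for fixed $\omega$, small $h$ and all $t$.
\end{lemma}

\begin{proof}
In case (S), $\|w_h(\cdot,0)\|_2^2\sim h^{-1}\|f(\cdot+h\omega)-f\|_1$. The right side is bounded, and it tends to the total variation of $\omega\cdot\nabla f$. In case (T) we have $\cN(u)\in L^2_{x,t}$, so
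\begin{equation}\label{gh}
w_h(\cdot,0)=g_h+O_{L^2}(h^{1/2}),\qquad g_h:=h^{-1/2}(e^{ih^2\Delta}-1)f .
\end{equation}
By \eqref{lines}, $\|g_h\|_2^2\lesssim\sum_Nh^{-1}\min(1,hN)^2N^{-1}\lesssim1$.

Subtracting the two equations gives $(i\partial_t+\Delta)w_h=V_hw_h+W_h\overline{w_h}$. Here $V_h=\int_0^1\partial_z\cN(u+\rho(u^h-u))d\rho$, and $W_h$ is defined likewise with $\partial_{\bar z}$. Since $u^h\to u$ in $L^{p-1}_tC_x$, these coefficients converge in $L^1_tC_x$. Gronwall's inequality, forwards and backwards in time, gives the stated bounds and \eqref{lin}.

By density it suffices to prove \eqref{nonres} for $\phi=\varphi(t)e^{-ik\cdot x}$ with $\varphi\in C^1_c(0,T_1)$. The integral is then a multiple of $\sum_n\int\varphi\,\widehat{w_h}(n,t)\widehat{z_h}(k-n,t)\,dt$. The profiles $e^{-it\Delta}w_h$ and $e^{-it\Delta}z_h$ are bounded in $W^{1,1}_tL^2_x$. Integrating the phase $e^{-it(|n|^2+|k-n|^2)}$ by parts, we see that the terms with $|n|>R$ contribute $O(R^{-2})$. Each remaining term tends to zero, because $\widehat{w_h}(n,t)=O_n(h^{1/2})$ in both cases.
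\end{proof}

Two further facts are needed. Their proofs close this subsection.

\begin{proposition}\label{ui}
If $f$ is polytopal, then in both cases $|w_h|^2$ is uniformly integrable on $\T^d\times[0,T_1]$ along any sequence $h\to0$.
\end{proposition}

By the Dunford--Pettis theorem we may fix, in each case, a sequence $h\to0$ along which $|w_h|^2$ converges weakly in $L^1$ to a function $\mu\geq0$.

\begin{proposition}\label{lit}
In case (T), if $E\subset\T^d$ is measurable and $\mu=0$ a.e. on $E\times[0,T_1]$, then $|E\cap\cL(f)|=0$.
\end{proposition}

\subsubsection*{Proof of Theorem \ref{T1}}
We start with the upper bounds, working on one interval of local existence. Given $\eps$, take $s\geq s_0$ as in Proposition \ref{oscprop}. Write $u=\sum F_j$ with $\sum|Z_j|^s\|F_j\|_X<\infty$. Each $F_j$ is continuous. By \eqref{multi2} the series converges uniformly in $x$ for a.e. $t$, and by \eqref{osct} it converges uniformly in $t$ for a.e. $x$. Its sum is the representative of $u$ meant in the theorem.

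Summing \eqref{oscx} and \eqref{osct} over $j$ and over dyadic $h$, we obtain
\[ \sum_hh^{-\frac12+2\eps}\osc_hu(\cdot,t)<\infty,\qquad\sum_hh^{-\frac14+2\eps}\osc_hu(x,\cdot)<\infty \]
for a.e. $t$ and a.e. $x$ respectively. Since $\Phi$ is locally Lipschitz and $\eps$ is arbitrary, \eqref{dim} gives both upper bounds.

For the lower bounds we claim, in both cases, that
\begin{equation}\label{claim}
D_h\to0\text{ in measure on }A\subset\T^d\times[0,T_1]\quad\Longrightarrow\quad\mu=0\text{ a.e. on }A .
\end{equation}
We may assume that $u$ is bounded on $A$. By \eqref{Dh} and Proposition \ref{ui}, $\Re(\alpha w_h)\to0$ in $L^2(A)$. By \eqref{nonres} and uniform integrability, $w_h^2\to0$ weakly in $L^1$. Thus \eqref{square} gives $\int_A|\alpha|^2\mu=0$. Now $\alpha$ can vanish only on $A_0=\{u=0\}$. Translations are continuous in $L^1$, so the measure of $A_0\cap\{u^h\neq0\}$ tends to zero. On the rest of $A_0$ we have $w_h=0$. Uniform integrability gives $\int_{A_0}\mu=0$, and \eqref{claim} follows.

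In case (S), let $E$ be the set of $t\in[0,T_1]$ with $\|D_h(\cdot,t)\|_1\to0$. By Lemma \ref{incr} and \eqref{claim}, $|E|\lesssim\int_{\T^d\times E}\mu=0$. For $t\notin E$ we have $\limsup h^{-1/2}\osc_h\Phi(u(\cdot,t))>0$. With \eqref{dim}, this proves (1), since $T_1<T^*$ is arbitrary.

In case (T), let $E$ be the set of $x$ with $\int_0^{T_1}|D_h(x,t)|dt\to0$. By \eqref{claim} and Proposition \ref{lit}, $|E\cap\cL(f)|=0$. For $x\notin E$ we have $\limsup h^{-1/2}\osc_{h^2}\Phi(u(x,\cdot))>0$ on $[0,T]$. This proves (2). \hfill$\Box$

\begin{remark}
The exceptional times in (1) are really present. Let $\Gamma=(2\pi\Z)^d$ and $t\in2\pi\mathbb Q$, so that $e^{it\Delta}$ is a finite combination of translations. In case (S), $e^{it\Delta}w_h(\cdot,0)$ is then supported on a set of measure $O_t(h)$. If $t$ is small, \eqref{lin} shows that $w_h(\cdot,t)$ has $L^2$ norm $\gtrsim1$ on that set. Hence $\|(u^h-u)(\cdot,t)\|_\infty\not\to0$, and $u(\cdot,t)$ is discontinuous.
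\end{remark}

\subsubsection*{Proof of Proposition \ref{ui}}
Let $L$ be as in Lemma \ref{data}, and let $M_R$ be the Fourier multiplier $\min(1,\dist(n,L)/R)$. Its symbol is real and even, so $M_R$ commutes with conjugation. As operators on $L^2$,
\[ \|[M_R,e^{ik\cdot x}]\|\leq|k|/R,\qquad\|[M_R,\phi]\|\leq2\|\phi\|_\infty . \]
Approximation by trigonometric polynomials and dominated convergence give
\[ \int_0^{T_1}\big(\|[M_R,V(\cdot,t)]\|+\|[M_R,W(\cdot,t)]\|\big)dt\to0\qquad\text{as }R\to\infty . \]

Up to an error tending to zero in $\ell^2$, we have $|\widehat{w_h}(n,0)|\lesssim h^{-1/2}\min(1,h|n|)|\widehat f(n)|$. The symbol of $M_R$ is at most $R^{-1/2}$ where $\dist(n,L)\leq R^{1/2}$. So \eqref{lines} gives $\limsup_{h\to0}\|M_Rw_h(\cdot,0)\|_2\lesssim R^{-1/4}$. Applying $M_R$ to \eqref{lin} and using Gronwall's inequality,
\[ \lim_{R\to\infty}\limsup_{h\to0}\|M_Rw_h\|_{L^\infty_tL^2_x}=0 . \]
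On the other hand $\|(1-M_R)w_h\|_{L^4_{x,t}}\leq C_R$, by Lemma \ref{tube} and \eqref{transfer}. These two bounds imply uniform integrability. \hfill$\Box$

\subsubsection*{Proof of Proposition \ref{lit}}
We test $w_h$ against a wave emitted by a small part of the discontinuity. Let $x_0$ be a jump point and $\ell(x)=\omega\cdot(x-x_0)$. Let $\chi\geq0$ be smooth, positive at $x_0$, and supported in a small ball where $f=a+a'1_{\{\ell>0\}}$. Let $\sigma$ be the measure $\chi\,dS$ on $\{\ell=0\}$.

Choose a Schwartz function $\psi$ on $\R$ such that $\psi_1=(e^{-i\partial^2}-1)\psi$ has $\int_0^\infty\psi_1\neq0$. This is possible because $e^{i\partial^2}$ does not fix the Heaviside function. Note that $\int_\R\psi_1=0$. Put $\gamma_h=h^{-1/2}\chi\,\psi(\ell/h)$. Derivatives orthogonal to $\omega$ fall only on $\chi$. Hence, with $n'=n-(n\cdot\omega)\omega$,
\begin{equation}\label{gam}
\sum_n\lb n'\rb^{2d}|\widehat{\gamma_h}(n)|^2\lesssim1,\qquad|\widehat{\gamma_h}(n)|\lesssim h^{1/2}.
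\end{equation}

For smooth real $\varphi$ and $|t|\leq h^2$, the function $h^{-1/2}\varphi\chi\,(e^{ith^{-2}\partial^2}\psi)(\ell/h)$ solves the free equation up to an error $O_{L^2}(h^{-1})$. Therefore
\[ (e^{-ih^2\Delta}-1)(\varphi\gamma_h)=h^{-1/2}\varphi\chi\,\psi_1(\ell/h)+O_{L^2}(h). \]
Pairing with $h^{-1/2}f$ and recalling \eqref{gh}, we get
\begin{equation}\label{init}
\int\varphi\,g_h\overline{\gamma_h}\,dx\to\zeta\int\varphi\,d\sigma,\qquad\zeta=a'\int_0^\infty\overline{\psi_1}\neq0 .
\end{equation}

Let $\beta_h=e^{it\Delta}g_h\,\overline{e^{it\Delta}\gamma_h}$. These functions are uniformly integrable, by Proposition \ref{ui} with $\kappa=0$. So a subsequence converges weakly in $L^1$ to some $\beta$. We have
\[ \widehat{\beta_h}(k,t)=\sum_n\widehat{g_h}(n+k)\overline{\widehat{\gamma_h}(n)}\,e^{-it(2n\cdot k+|k|^2)} . \]
If $k\cdot\omega\neq0$, then by \eqref{gam} the $\ell^2$ mass of $\widehat{\gamma_h}$ on any slab $|n\cdot k|\leq R$ tends to zero. Integrating by parts in $t$ outside the slab shows that $\widehat\beta(k,\cdot)=0$.

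If $k\cdot\omega=0$, then $n\cdot k=n'\cdot k$. In this case \eqref{gam} and \eqref{init} give $\widehat\beta(k,t)=\zeta\widehat\sigma(k)+O_k(t)$. Moreover, by Cauchy--Schwarz,
\[ \sum_{k\perp\omega}|\widehat{\beta_h}(k,t)|^2\lesssim\sum_m|\widehat{g_h}(m)|^2\sum_{k\perp\omega}\lb m'-k\rb^{-2d}\lesssim1 . \]
It follows that $\tau^{-1}\int_0^\tau\beta\,dt\to\zeta\rho$ weakly in $L^2$ as $\tau\to0$, where $\widehat\rho(k)=1_{\{k\perp\omega\}}\widehat\sigma(k)$.

By hypothesis $w_h\to0$ in $L^2(E\times[0,T_1])$. By \eqref{lin} and \eqref{gh},
\[ \lim_{\tau\to0}\limsup_{h\to0}\sup_{t\leq\tau}\|w_h(\cdot,t)-e^{it\Delta}g_h\|_2=0 . \]
Thus $\tau^{-1}\int_0^\tau\int_E\beta\to0$, which means that $\int_E\rho=0$.

It remains to locate $\rho$. For $j\in\Z$, let $\sigma_j=\int_j^{j+1}\sigma(\cdot-r\omega)\,dr$, a bounded nonnegative function. Its conditional expectation with respect to the sets invariant under the flow along $\omega$ is $\rho$. So $\rho\geq0$, and $\int_{\{\rho=0\}}\sigma_j=0$ for all $j$. Hence $\rho>0$ a.e. on $\{\ell=0,\chi>0\}+\R\omega$, and $E$ meets this set in measure zero. Countably many such sets cover $\cL(f)$. \hfill$\Box$

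\subsection{The NLS Equation in a Box (Theorem \ref{T2})}

Let $\mathcal G$ be the reflection group of $\Omega$. Its translations form a lattice $\Gamma$, and $\mathcal G$ acts on $\R^d/\Gamma$. If $a$ is the constant datum, set $f=a\det S$ on $S\Omega$ for $S\in\mathcal G$. This function is polytopal and nonconstant. Since $\cN$ is odd, uniqueness shows that the solution in Theorem \ref{T1} is odd under every reflection in $\mathcal G$. By the method of images, its restriction to $\Omega$ solves the Dirichlet problem. Its graph over the torus consists of finitely many congruent copies of the graph over $\Omega$.

Let $x$ be an interior point of $\Omega$, and consider the largest ball about $x$ contained in $\Omega$. It touches $\partial\Omega$ at a point with a unique supporting hyperplane. That point is interior to a facet, so it is a jump point, and its normal passes through $x$. Thus $x\in\cL(f)$, and Theorem \ref{T1} gives all the assertions. \hfill$\Box$

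\section{Results for Curved Data}

In this section $d=2$, $p=3$ and $\Gamma=(2\pi\Z)^2$.

\subsection{The Linear Schr\"odinger Equation on $\T^2$}

Set
\[ \|g\|_M=\int_0^{2\pi}\|e^{it\Delta}g\|_\infty\,dt . \]
This norm is invariant under translations. By periodicity in time it is invariant under $e^{it\Delta}$ and under conjugation. Galilean invariance gives $\|e^{ik\cdot x}g\|_M=\|g\|_M$. Hence
\begin{equation}\label{module}
\|\phi g\|_M\leq\|\widehat\phi\|_{\ell^1}\|g\|_M\lesssim N\|\phi\|_2\|g\|_M\qquad\text{if $\phi$ has spectrum in }NB,\ N\geq1 .
\end{equation}

\begin{proposition}\label{gain}
If $\Omega$ is an aperture, then $\|P_N1_\Omega\|_M\lesssim N^{-1/7}$.
\end{proposition}

\begin{proof}
Let $N\geq2$, $0\leq A\leq N$, and let $e$ be a unit vector. Put
\[ Q(n)=N^{-2}\big(|n|^2+A^2(n\cdot e)^2\big),\qquad G_{A,e}(x)=\sum_ne^{-Q(n)}e^{in\cdot x}, \]
and $q=(\det Q)^{-1/2}=N^2/\lb A\rb$. We first show by Weyl differencing that
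\begin{equation}\label{weyl}
\|G_{A,e}\|_M^2\lesssim q\log N .
\end{equation}
Since $Q(n+k)+Q(n)=\frac12Q(k)+2Q(n+\frac k2)$,
\[ |e^{it\Delta}G_{A,e}|^2\leq\sum_ke^{-Q(k)/2}\Big|\sum_ne^{-2Q(n+k/2)}e^{-2itk\cdot n}\Big| . \]
Gaussians have positive Fourier transforms. So by Poisson summation the inner modulus is at most $\sum_ne^{-2Q(n)}e^{-2itk\cdot n}$. Integrating in $t$,
\[ \|G_{A,e}\|_M^2\lesssim\sum_{k\cdot n=0}e^{-Q(k)/2-2Q(n)} . \]
The terms with $k=0$ or $n=0$ contribute $O(q)$. In the other terms, $k$ and $n$ are nonzero integer multiples of $v$ and $v^\perp$, for some primitive $v$. For fixed $v$ their sum is
\[ \lesssim e^{-Q(v)/4}\big(Q(v)Q(v^\perp)\big)^{-1/2}\leq q\,|v|^{-2}e^{-|v|^2/(4N^2)}, \]
by Hadamard's inequality. Summing over $v$ proves \eqref{weyl}.

Write $H_N=G_{0,e}$. Since $H_N$ is a constant multiple of $H_{\sqrt2N}*H_{\sqrt2N}$, we obtain
\begin{equation}\label{heat}
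\|H_N\|_M+N^{-1}\|\nabla H_N\|_M\lesssim N\sqrt{\log N}.
\end{equation}
Each component of $H_N*\nabla1_\Omega$ is a finite sum of terms $I=\int\nu(r)H_N(\cdot-\gamma(r))\,dr$. Here $\gamma$ is a $C^2$ arc parametrized by length, and $\nu$ is a component of its normal. Extend $\gamma$ to $\R$ by its tangent lines, and extend $\nu$ by zero.

Take $A=N^{1/3}$ and $l=A/N$. Let $\varphi$ be the probability density on $\R$ with Fourier transform $e^{-l^2\xi^2}$. Then
\[ I=\iint\nu(r+r')H_N(\cdot-\gamma(r+r'))\varphi(r')\,dr'dr . \]
Replace $\nu(r+r')$ by $\nu(r)$, and then $\gamma(r+r')$ by $\gamma(r)+r'\gamma'(r)$. By \eqref{heat}, the error in $M$ is $O((l+Nl^2)N\sqrt{\log N})$. The new expression equals $\int\nu(r)G_{A,\gamma'(r)}(\cdot-\gamma(r))\,dr$. So \eqref{weyl} gives $\|I\|_M\lesssim N^{5/6}\sqrt{\log N}$. Finally, $P_N1_\Omega$ is the convolution of $H_N*\nabla1_\Omega$ with a kernel of $L^1$ norm $O(N^{-1})$.
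\end{proof}

\subsection{The Cubic NLS Equation on $\T^2$ (Theorem \ref{T3})}

Let $Y=X^{0,b}_\delta$ be Bourgain's space on $[0,\delta]$, $\delta\leq1$, that is, the restriction of the space with norm $\|e^{-it\Delta}F\|_{H^b_tL^2_x}$. We use the following standard estimates from \cite{Bo}; compare \cite[Lemmata 2.3 and 3.5]{CLS}. There are $b>\frac12$ and $\theta>0$ such that, if $F_j$ has spectrum in $N_jB$ with $N_j\geq1$,
\begin{equation}\label{bour}
\|F_1\|_{L^4_{x,t}}\lesssim N_1^\eps\|F_1\|_Y,\qquad
\|\cD(F_1,F_2,F_3)\|_Y\lesssim\delta^\theta N_{\rm med}^{1/10}\prod\|F_j\|_Y .
\end{equation}
Here $N_{\rm med}$ is the second largest $N_j$. The first estimate also holds with $X$ in place of $Y$, by \eqref{transfer}.

\begin{proposition}\label{persist}
In the setting of Theorem \ref{T3}, the following hold on $[0,T]$.
\begin{enumerate}
\item If $f$ is polytopal, then $u\in L^2_tC_x$ and $u(\cdot,t)$ is bounded in $\cB^{s_0}$.
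\item If $f=a1_\Omega$, then $u\in L^2_tC_x$ and $\|P_Nu\|_{L^2_tL^\infty_x}\lesssim N^{-\eta}$ for some $\eta>0$.
\end{enumerate}
\end{proposition}

We first deduce the theorem from this proposition.

\subsubsection*{Proof of Theorem \ref{T3}}
Part (1) follows from Proposition \ref{persist}, uniqueness, and the characterization of $T^*$ after Proposition \ref{lwp}.

For (2), note that Lemma \ref{incr} applies in case (S), where we may take $T_1=T$. It gives $\|u(\cdot+y,\cdot)-u\|_X\lesssim|y|^{1/2}$. Averaging against the kernel of $P_N$ and using \eqref{bour},
\begin{equation}\label{L4}
\|P_Nu\|_X\lesssim N^{-\frac12},\qquad\|P_Nu\|_{L^4_{x,t}}\lesssim N^{-\frac12+\eps},\qquad\|w_h\|_{L^4_{x,t}}\lesssim h^{-\eps}.
\end{equation}
If $hN\geq1$, a disc of radius $h$ is covered by $O((hN)^2)$ discs of radius $1/N$. So \eqref{local} gives $\osc_hP_Nu\lesssim(hN)^{1/2}\|P_Nu\|_{L^4_x}$. Altogether,
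\[ \int_0^T\osc_hu(\cdot,t)\,dt\lesssim\sum_{N\leq1/h}hN^{\frac12}+\sum_{1/h<N\leq h^{-1/\eta}}h^{\frac12}N^\eps+\sum_{N>h^{-1/\eta}}N^{-\eta}\lesssim h^{\frac12-\frac\eps\eta}. \]
As in Theorem \ref{T1}, we conclude that $\dim\Phi(u(\cdot,t))\leq\frac52$ for a.e. $t$.

We turn to the lower bound. If $\partial\Omega$ consists of segments, then $f$ is polytopal and we are done. Otherwise $\partial\Omega$ contains a short arc with nonvanishing curvature. Let $\omega$ be the normal at its midpoint, and let $\chi\geq0$ be a cutoff to a small neighbourhood of that point. Put $\gamma_h=\chi w_h(\cdot,0)$ and $G_h=e^{it\Delta}\gamma_h$.

The support of $\gamma_h$ lies within $O(h)$ of the arc. So for $k\in\Z^2\setminus\{0\}$, it meets each closed geodesic of direction $k$ in length $O_k(h^{1/2})$. The projection of $\gamma_h$ onto the frequencies with $n\cdot k=j$ is $\frac1{2\pi}\int_0^{2\pi}\gamma_h(x+rk)e^{-ijr}dr$. By Cauchy--Schwarz its $L^2$ norm is $O_k(h^{1/4})$. Thus the mass of $\widehat{\gamma_h}$ on any slab $|n\cdot k|\leq R$ tends to zero. Outside the slab we integrate the phase $e^{-it(2n\cdot k+|k|^2)}$ by parts, as in the proof of \eqref{nonres}. This yields, for every $\phi\in L^1_tC_x$ with spatial mean $\phi_0(t)$,
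\begin{equation}\label{equi}
\iint(\phi-\phi_0)\,w_h\overline{G_h}\,dx\,dt\to0 .
\end{equation}

By \eqref{lin} and the Arzel\`a--Ascoli theorem, $\int w_h\overline{G_h}\,dx$ converges uniformly in $t$, along a subsequence of dyadic $h$, to a function $\beta(t)$. We have $\beta(0)=\lim\int\chi|w_h(\cdot,0)|^2>0$. Passing to the limit in \eqref{lin} by means of \eqref{nonres} and \eqref{equi}, we find $i\beta'=V_0\beta$. So $\beta$ never vanishes.

Suppose that $\dim\Phi(u(\cdot,t))<\frac52$ on a set of times of positive measure. By \eqref{dim} there are $K\geq2$ and a set $E$ of positive measure on which $\|u(\cdot,t)\|_\infty\leq K$ and $\|D_h(\cdot,t)\|_1\leq Kh^{1/K}$ for all dyadic $h\leq1$. By \eqref{Dh} and \eqref{L4}, the function $\Re(\alpha w_h)$ is $O(h^{1/K})$ in $L^1(\T^2\times E)$ and $O(h^{-\eps})$ in $L^4(\T^2\times E)$. It therefore tends to zero in $L^2$. Then \eqref{square} and \eqref{nonres} show that $\alpha w_h\to0$ in $L^2(\T^2\times E)$. Using \eqref{equi},
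\[ 0=\lim\int_E\overline{\beta(t)}\int|\alpha|\,w_h\overline{G_h}\,dx\,dt=\int_E|\beta(t)|^2\,|\alpha|_0(t)\,dt . \]
But $u(\cdot,t)\not\equiv0$ by conservation of mass, so $|\alpha|_0(t)>0$. This is a contradiction. \hfill$\Box$

\subsubsection*{Proof of Proposition \ref{persist}}
We repeat the argument of Proposition \ref{lwp} with other costs. For a piece $(F,Z)$, let $N$ be the radius of $Z$. Here $s_0=\frac38$. In case (1) we take
\[ c_\lambda(F,Z)=|B+\lambda Z|^{3/8}N^{1/10}\|F\|_Y . \]
In case (2) we take $c_\lambda=c'+\lambda c''$, where
\[ c'=N^{1/5}\|F\|_Y,\qquad c''=\big(N^{\frac12+\frac1{100}}\|F\|_Y\big)^{\frac9{10}}\|F\|_{X_M}^{\frac1{10}}, \]
and $\|F\|_{X_M}=\|F(\cdot,0)\|_M+\|(i\partial_t+\Delta)F\|_{L^1_tM}$. By Duhamel's formula, this last norm controls $\sup_t\|F\|_M$ and $\|F\|_{L^1_tL^\infty_x}$. The costs of data are defined by replacing $Y$ with $L^2$ and $X_M$ with $M$. Free evolution and restriction to a fixed time are then bounded operations.

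The datum $f$ has finite norm for $\lambda=1$. In case (1) this follows from Lemma \ref{data}, since $N\lesssim|Z|$ and $\frac38+\frac1{10}<\frac12$. In case (2) we use $\|P_Nf\|_2\lesssim N^{-1/2}$ and Proposition \ref{gain}. They show that $P_Nf$ has cost $O(N^{-\frac3{10}}+N^{\frac9{1000}-\frac1{70}})$, which is summable.

Next, $\cD$ has norm $O(\delta^{\theta'})$ for some $\theta'>0$, uniformly in $\lambda$. In case (1) this follows from \eqref{bour} and $|B+\lambda\sum Z_j|\lesssim\prod|B+\lambda Z_j|$. In case (2), label the three pieces so that $N_1\geq N_2\geq N_3$. The output has radius at most $3N_1$, and \eqref{module} gives
\[ \|\cD\|_{X_M}\lesssim\delta N_2N_3\|F_1\|_{X_M}\|F_2\|_Y\|F_3\|_Y . \]
Since $\frac9{100}+\frac1{10}<\frac15$, combining this with \eqref{bour} yields
\[ c'(\cD)\lesssim\delta^{\theta'}c'(F_1)c'(F_2)c'(F_3),\qquad c''(\cD)\lesssim\delta^{\theta'}c''(F_1)c'(F_2)c'(F_3), \]
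as required.

In both cases a dyadic decomposition gives $\|g\|_{c_0}\lesssim\|g\|_{H^{1/4}}$. By Lemma \ref{param}, for any datum with $\|g\|_{c_1}<\infty$ and a suitable $\lambda>0$, the contraction closes on a time $\delta$ depending only on a bound for $\|g\|_{H^{1/4}}$. The fixed point lies in $X^{1/10,b}_\delta$, so it is Bourgain's solution. The costs with $\lambda>0$ are mutually equivalent, and $u$ is bounded in $H^{1/4}$ on $[0,T]$. We can therefore cover $[0,T]$ in finitely many steps.

On each step $u=\sum F_j$ with $\sum c_1(F_j,Z_j)<\infty$. In case (1) this gives the bound in $\cB^{3/8}$. It also gives $u\in L^4_tC_x$, because \eqref{multi2} transfers to $Y$ by \cite[Lemma 2.1]{CLS}. In case (2), Bernstein's inequality and \eqref{bour} give $\|F\|_{L^4_tL^\infty_x}\lesssim N^{\frac12+\frac1{200}}\|F\|_Y$. By H\"older's inequality,
\[ \|F\|_{L^2_tL^\infty_x}\lesssim\|F\|_{L^4_tL^\infty_x}^{9/10}\|F\|_{L^1_tL^\infty_x}^{1/10}\lesssim N^{-\eta}c''(F),\qquad\eta=\tfrac9{2000}. \]
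Only pieces of radius $\gtrsim N$ contribute to $P_Nu$, and (2) follows. \hfill$\Box$

\end{document}
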